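\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[round,authoryear]{natbib}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\calN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\weakto}{\Rightarrow}

\title{The Maxwell--Woodroofe Theorem for General Stationary Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\maketitle

\begin{abstract}
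We extend the central limit theorem of Maxwell and Woodroofe to arbitrary stationary random fields on $\Z^d$, assuming neither a product structure nor a commuting filtration. The condition is a single series of conditional expectations given coordinate half-spaces, and it is best possible. We also prove an invariance principle with finite second moments. As an application, we obtain limit theorems for mixingale fields with the optimal exponent $d/2$. The main tool is a fourth moment bound for arbitrarily long compositions of block summations and non-commuting martingale projections.
\end{abstract}

\section{Introduction}

In 1969, \cite{G69} showed that a central limit theorem for a stationary sequence can be obtained by comparing its partial sums $S_n$ with a martingale. A sharp form of this principle was found by \cite{MW00}. If the sequence is ergodic, square integrable and adapted to a stationary filtration $\{\F_k\}$, and if
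\begin{equation}\label{eq:MW}
\sum_{n=1}^\infty\frac{\|\E(S_n\mid\F_0)\|_2}{n^{3/2}}<\infty,
\end{equation}
then $S_n/\sqrt n$ is asymptotically normal. \cite{PU05} proved the invariance principle under \eqref{eq:MW} and showed that the condition is best possible. The theorem needs no structural hypothesis, since one may use the filtration generated by the sequence itself.

For random fields, the difficulty of extending Gordin's method was already pointed out by \cite{B82}. \cite{WW13} obtained a projective criterion for functions of i.i.d.\ random variables. They asked whether, for $d=2$, it suffices that
\begin{equation}\label{eq:WW}
\sum_{k,l\ge1}\frac{\|\E(S_{k,l}\mid\F_{1,1})\|_2}{k^{3/2}l^{3/2}}<\infty .
\end{equation}
A theory of approximation by orthomartingales followed. \cite{VW14} treated Hannan's condition. \cite{V15} and \cite{CDV15} replaced independence by the ergodicity of one shift, and \cite{V19} removed ergodicity. The question about \eqref{eq:WW} was answered affirmatively by \cite{PZ18} for the central limit theorem and by \cite{Gi18} for the invariance principle. See \cite{CDM25} for recent $L^1$ criteria, and \cite{GLV24} and \cite{V26} for non-normal limits.

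All these projective criteria assume a \emph{commuting} filtration. For $d=2$, this says that the half-plane to the left of a point and the half-plane below it are conditionally independent given their common quadrant. It holds for the filtration of an i.i.d.\ field, but in general fails for the filtration generated by a dependent one. The main projective criterion without this hypothesis is the $L^1$ criterion of \cite{D98}, which does not contain \eqref{eq:MW} even for $d=1$; see \cite{DV08}.

In this paper, we show that commutation is not needed. Moreover, the multiple series \eqref{eq:WW} can be replaced by a single series.

Let $\{T_k\}_{k\in\Z^d}$ be a group of measure-preserving maps of $(\Omega,\mathcal A,\PP)$, and write $U_kY=Y\circ T_k$. Let $e_1,\dots,e_d$ be the unit vectors, $\one=(1,\dots,1)$, and let $\preceq$ be the coordinatewise order. For $n\in\N^d$ put $|n|=n_1\cdots n_d$, and let $n\to\infty$ mean $\min_in_i\to\infty$. Given a centered $f\in L^2$, set
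\[
S_n=\sum_{\one\preceq k\preceq n}U_kf .
\]
Let $B_n\in C[0,1]^d$ be the multilinear interpolation of the values $S_k$ at the points $(k_i/n_i)_{i\le d}$, with $S_k=0$ if some $k_i=0$. Let $\B$ be the standard Brownian sheet.

For each $i\le d$, let $\{\HH^i_u\}_{u\in\Z}$ be a filtration such that
\[
T_k^{-1}\HH^i_u=\HH^i_{u+k_i}\qquad\text{for all }k\in\Z^d,\ u\in\Z .
\]
This is a multiple filtration in the sense of \cite{V19}. No relation between the $d$ filtrations is assumed. Write $\E^i_u=\E(\,\cdot\mid\HH^i_u)$, so that $U_k\E^i_u=\E^i_{u+k_i}U_k$, and define
\[
P^i_m=\E^i_m-\E^i_0,\qquad R^i_n=S_n-P^i_{n_i}S_n .
\]
Every stationary field has its \emph{natural} filtrations $\HH^i_u=\sigma(U_kf:k_i\le u)$. For these, $R^i_n=\E(S_n\mid\HH^i_0)$. Finally, put
\[
\delta_N=\max_{i\le d}\ \max_{n\preceq N\one}\|R^i_n\|_2 .
\]
The main result of the paper is as follows.

\begin{Thm}\label{thm:1}
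Suppose that
\begin{equation}\label{eq:cond}
\sum_{N=1}^\infty\frac{\delta_N}{N^{1+d/2}}<\infty .
\end{equation}
Then there are $\sigma\ge0$ and a random variable $\eta\ge0$ with $\E\eta^2=\sigma^2$ such that, as $n\to\infty$ with $\max_in_i/\min_in_i$ bounded,
\[
\frac{\E S_n^2}{|n|}\to\sigma^2\qquad\text{and}\qquad\frac{S_n}{|n|^{1/2}}\weakto\eta\zeta,
\]
where $\zeta$ is standard normal and independent of $\eta$. If one of the maps $T_{e_i}$ is ergodic, then $\eta=\sigma$, and the finite-dimensional distributions of $B_n/|n|^{1/2}$ converge to those of $\sigma\B$.
\end{Thm}

For adapted sequences, \eqref{eq:cond} is equivalent to \eqref{eq:MW} by subadditivity. It is best possible in every dimension (Example~\ref{ex:PU}). Ergodicity of the whole group does not make the limit normal, as the product example of \cite{WW13} shows.

For $d\ge2$, Condition~\eqref{eq:cond} asks very little of thin rectangles, and it need not give tightness (Example~\ref{ex:tight}). For the invariance principle we use
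\[
\gamma_i(m)=\sup_{n:\,n_i=m}\Big(\frac m{|n|}\Big)^{1/2}\Big\|\max_{k\preceq n,\ k_i=m}|R^i_k|\Big\|_2 .
\]

\begin{Thm}\label{thm:2}
Suppose that
\begin{equation}\label{eq:cond2}
\sum_{m=1}^\infty\frac{\gamma_i(m)}{m^{3/2}}<\infty,\qquad i=1,\dots,d.
\end{equation}
Then the conclusions of Theorem~\ref{thm:1} hold as $n\to\infty$ without restriction. If one of the maps $T_{e_i}$ is ergodic, then $B_n/|n|^{1/2}\weakto\sigma\B$ in $C[0,1]^d$.
\end{Thm}

For a commuting filtration, \eqref{eq:WW} implies \eqref{eq:cond2}; see Remark~\ref{rem:comm}.

Our main application is a criterion that involves one site and a distant half-space only. Let
\[
\mu_p(m)=\max_{i\le d}\big(\|\E^i_{-m}f\|_p+\|f-\E^i_mf\|_p\big).
\]
The second term vanishes for the natural filtrations. For $d=1$ and $p=2$, these are the mixingale coefficients of \cite{M75}.

\begin{Thm}\label{thm:3}
{\rm(i)} If $\mu_2(m)=O(m^{-d/2}(\log m)^{-s})$ for some $s>\max(1,d-1)$, then \eqref{eq:cond} holds.

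{\rm(ii)} If $\mu_2(m)=O(m^{-a})$ for some $a>d/2$, $f\in L^q$ for some $q>2$, and one of the maps $T_{e_i}$ is ergodic, then $B_{N\one}/N^{d/2}\weakto\sigma\B$ in $C[0,1]^d$.
\end{Thm}

The exponent $d/2$ is optimal (Example~\ref{ex:linear}). It is the exponent that the criterion of \cite{WW13} gives on product spaces. For a general field, verifying the criterion of \cite{D98} by the Cauchy--Schwarz inequality requires an exponent larger than $d$, with conditioning on the lexicographic past outside a cube.

Without commutation, a martingale projection in one direction destroys both the martingale property and adaptedness in the other directions. We therefore do not construct an approximating orthomartingale. We project in one direction, add up a large fixed number of blocks, project in the next direction, and continue indefinitely. These operations are contractions of $L^2$. The key fact is that their compositions are uniformly bounded in $L^4$. To prove it, and to identify the limit, we attach independent Gaussian multipliers to the coordinate hyperplanes.

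Section~\ref{sec:approx} sets up this approximation. Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:CLT}, \ref{sec:IP} and~\ref{sec:mix}, and Section~\ref{sec:ex} shows their sharpness. The fourth moment bound is proved in Section~\ref{sec:moment}. Section~\ref{sec:aux} contains the remaining proofs.

\section{Successive Martingale Approximation}\label{sec:approx}

We call a family of random variables \emph{2-uniformly integrable} if their squares are uniformly integrable. Equivalently, for every $\varepsilon>0$ the family lies within $L^2$ distance $\varepsilon$ of a bounded subset of $L^4$. The property is therefore preserved by linear combinations whose coefficients are bounded in $\ell^1$. By the inequalities of Doob and Burkholder in $L^2$ and $L^4$, it is also preserved by martingale maximal functions and by normalized sums $\ell^{-1/2}\sum_{u<\ell}D_u$ of martingale differences.

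Let $g^i_u$, $i\le d$, $u\ge0$, be independent standard normal variables on a second probability space. The operators $U_k$ and $\E^i_u$ act on $\omega\in\Omega$ only, with these variables frozen. We consider random variables $Y$ on $\Omega$ together with a \emph{shape} $b\in\N^d$. The main example is
\[
X_b=S_b/|b|^{1/2}\quad\text{with shape }b,
\]
but no measurability relation between $Y$ and $b$ is required. For $r\in\N^d$ and $A\subset\{1,\dots,d\}$, define
\begin{equation}\label{eq:Gamma}
\Gamma^A_r(Y)=|r|^{-1/2}\sum_{0\preceq u\preceq r-\one}\Big(\prod_{i\in A}g^i_{u_i}\Big)U_{bu}Y,
\end{equation}
where $bu=(b_1u_1,\dots,b_du_d)$. Thus $\Gamma^\emptyset_r(X_b)=X_{br}$. We omit $A$ when $A=\{1,\dots,d\}$, and note that $\|\Gamma_r(Y)\|_2=\|Y\|_2$. Product multipliers of this kind are familiar from the resampling of arrays; see \cite{OE12}.

Fix $i\in A$. Let $r'$ be $r$ with $r_i$ replaced by $1$, and call $Z=\Gamma^{A\setminus\{i\}}_{r'}(Y)$ the \emph{section} in direction $i$. With $U=U_{b_ie_i}$ we have
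\begin{equation}\label{eq:section}
\Gamma^A_r(Y)=r_i^{-1/2}\sum_{u<r_i}g^i_u\,U^uZ,\qquad
\Gamma^{A\setminus\{i\}}_r(Y)=r_i^{-1/2}\sum_{u<r_i}U^uZ .
\end{equation}
Write $M_\ell=\ell^{-1}\sum_{u=0}^{\ell-1}U^u$. Given everything except $\{g^i_u\}_u$, the variable $\Gamma^A_r(Y)$ is centered normal with variance $M_{r_i}Z^2$. In particular, for fixed $\theta\in\mathbb R$ and for \emph{every} direction $i$,
\begin{equation}\label{eq:PhiPsi}
\begin{split}
\Phi_r(Y)&:=\E e^{\ii\theta\Gamma_r(Y)}=\E\exp(-\tfrac12\theta^2M_{r_i}Z^2),\\
\Psi_r(Y)&:=\E\,\Gamma_r(Y)^4=3\|M_{r_i}Z^2\|_2^2 .
\end{split}
\end{equation}
We use $\Phi_r$ for $Y\in L^2$ and $\Psi_r$ for $Y\in L^4$. The map $Y\mapsto\Phi_r(Y)$ is $|\theta|$-Lipschitz on $L^2$, and $\Psi_\one(Y)=3^d\|Y\|_4^4$.

\begin{Lem}\label{lem:sub}
Let $\Lambda_r$ be $\Phi_r(Y)$ or $\Psi_r(Y)$. For all $r,s\in\N^d$,
\begin{equation}\label{eq:sub}
0\le\Lambda_r\le\Lambda_\one,\qquad\Lambda_r\le\Lambda_s+\Lambda_\one\sum_i s_i/r_i .
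\end{equation}
Hence $\Lambda_r\to\Lambda_\infty:=\inf_s\Lambda_s$ as $r\to\infty$. Moreover, for $Y\in L^4$,
\begin{equation}\label{eq:compare}
0\le\Phi_r(Y)-\Phi_\infty(Y)\le d\theta^2\big(\Psi_r(Y)-\Psi_\infty(Y)\big)^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:PhiPsi}, convexity and stationarity, $r_i\Lambda_r$ is subadditive in $r_i$. Euclidean division in one coordinate at a time gives \eqref{eq:sub}.

Let $s$ be obtained from $r$ by multiplying $r_i$ by an integer $q$. Then $W=M_{qr_i}Z^2$ is the average of the variables $W_v=U^{vr_i}M_{r_i}Z^2$, $0\le v<q$. Therefore
\[
\Psi_r-\Psi_s=\frac3q\sum_v\|W_v-W\|_2^2,\qquad
\Phi_r-\Phi_s\le\frac{\theta^2}{2q}\sum_v\|W_v-W\|_1,
\]
so that $\Phi_r-\Phi_s\le\theta^2(\Psi_r-\Psi_s)^{1/2}$. Apply this for $i=1,\dots,d$ in turn. Each of the $d$ decrements of $\Psi$ is at most $\Psi_r-\Psi_\infty$. Letting $q\to\infty$ gives \eqref{eq:compare}.
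\end{proof}

Let $K$ be a large power of $2$, to be fixed in Proposition~\ref{prop:key}. A \emph{step in direction $i$} changes a shape $b$ into the shape $b'$ obtained by multiplying $b_i$ by $K$. It changes a variable $Y$ of shape $b$ into
\[
L_{b,i}Y=K^{-1/2}\sum_{u=0}^{K-1}U_{ub_ie_i}P^i_{b_i}Y\quad\text{with shape }b'.
\]
The summands are martingale differences, so
\begin{equation}\label{eq:contr}
\|L_{b,i}Y\|_2=\|P^i_{b_i}Y\|_2\le\|Y\|_2 .
\end{equation}
A \emph{path} is a sequence of shapes $b(0),b(1),\dots$ in which $b(t+1)$ comes from $b(t)$ by a step in some direction $i_t$. It is \emph{complete} if every direction occurs infinitely often. The next result is the core of the paper. Its proof is in Section~\ref{sec:moment}.

\begin{Prop}\label{prop:key}
There is an absolute constant $K$ with the following property. Consider any path, and let $Y_{t+1}=L_{b(t),i_t}Y_t$.
\begin{itemize}
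\item[\rm(i)] For $2\le p\le4$ and all $t$, $\|Y_t\|_p\le C_d\|Y_0\|_p$, where $C_d$ depends only on $d$.
\item[\rm(ii)] If the path is complete and $Y_0\in L^4$, then
\[
\limsup_{t\to\infty}\big(\Psi_r(Y_t)-\Psi_\infty(Y_t)\big)\to0
\]
as $r\to\infty$ through dyadic vectors, that is, vectors of powers of $2$.
\end{itemize}
\end{Prop}

The following simple lemma is proved in Section~\ref{sec:aux}.

\begin{Lem}\label{lem:inv}
For $Y\in L^2$, we have $\Phi_\infty(L_{b,i}Y)=\Phi_\infty(P^i_{b_i}Y)$, where the shapes are $b'$ and $b$ respectively.
\end{Lem}

Now put $\rho_{i,p}(b)=\|R^i_b\|_p/|b|^{1/2}$ and $\rho_i=\rho_{i,2}$. Since $X_{b'}=K^{-1/2}\sum_{u<K}U_{ub_ie_i}X_b$, we have
\begin{equation}\label{eq:step}
\|X_{b'}-L_{b,i}X_b\|_p\le K^{1/2}\rho_{i,p}(b).
\end{equation}
By \eqref{eq:contr} and Lemma~\ref{lem:inv}, it follows that
\begin{equation}\label{eq:step2}
\begin{split}
\big|\|X_{b'}\|_2-\|X_b\|_2\big|&\le2K^{1/2}\rho_i(b),\\
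|\Phi_\infty(X_{b'})-\Phi_\infty(X_b)|&\le2K^{1/2}|\theta|\rho_i(b).
\end{split}
\end{equation}
Along a path we write $X_t=X_{b(t)}$. Telescoping \eqref{eq:step} and using Proposition~\ref{prop:key}(i), we obtain the moment inequality
\begin{equation}\label{eq:moment}
\|X_t\|_p\le C_d\Big(\|X_0\|_p+K^{1/2}\sum_{s<t}\rho_{i_s,p}(b(s))\Big),\qquad 2\le p\le4 .
\end{equation}
We call a path \emph{summable} if $\sum_t\rho_{i_t}(b(t))<\infty$.

\begin{Prop}\label{prop:path}
Along a summable path, the limits $\sigma=\lim_t\|X_t\|_2$ and $\varphi(\theta)=\lim_t\Phi_\infty(X_t)$ exist, and $\{X_t\}$ is 2-uniformly integrable. If the path is also complete, then
\begin{equation}\label{eq:unif}
\lim_{r\to\infty}\limsup_{t\to\infty}|\Phi_r(X_t)-\varphi(\theta)|=0 .
\end{equation}
\end{Prop}

\begin{proof}
The limits exist by \eqref{eq:step2}. Given $\varepsilon>0$, choose $k$ with $K^{1/2}\sum_{t\ge k}\rho_{i_t}(b(t))\le\varepsilon$, and a bounded $Y_k$ with $\|X_k-Y_k\|_2\le\varepsilon$. Put $Y_{t+1}=L_{b(t),i_t}Y_t$ for $t\ge k$. By \eqref{eq:contr} and \eqref{eq:step}, $\|X_t-Y_t\|_2\le2\varepsilon$ for all $t\ge k$. The $Y_t$ are bounded in $L^4$, so $\{X_t\}$ is 2-uniformly integrable.

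For dyadic $s$, Lemma~\ref{lem:sub} gives
\[
0\le\Phi_r(X_t)-\Phi_\infty(X_t)\le\sum_i\frac{s_i}{r_i}+4|\theta|\varepsilon+d\theta^2\big(\Psi_s(Y_t)-\Psi_\infty(Y_t)\big)^{1/2}.
\]
Let $t$, $r$ and $s$ tend to infinity in this order, and then let $\varepsilon\to0$. Proposition~\ref{prop:key}(ii) yields \eqref{eq:unif}.
\end{proof}

\section{A Central Limit Theorem}\label{sec:CLT}

We now remove the multipliers. Call a stationary square integrable field $\xi=\{\xi_u\}_{u\in\Z^d}$ a \emph{field of martingale differences} if $\E(\xi_u\mid\xi_v:v_i<u_i)=0$ for every $i$. We apply \eqref{eq:Gamma} to it with $\xi_u$ in place of $U_{bu}Y$. \cite{V19} proved that the normalized sums of one such field converge in law. We need a version for sequences of fields which also identifies the limit.

We use the martingale central limit theorem of \cite{M74} in the following form; see \citet[Proposition 3]{V19}, applied along subsequences. For each $j$, let $\{D_{j,u}\}_{u\ge1}$ be finitely many martingale differences for a filtration $\{\G_{j,u}\}_{u\ge0}$, with $\E\max_uD_{j,u}^2\to0$. Suppose $\sum_uD_{j,u}^2-W_j\to0$ in probability, where the $W_j\ge0$ are tight and $W_j$ is $\G_{j,0}$-measurable. Then
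\begin{equation}\label{eq:McL}
\E\exp\Big(\ii\theta\sum_uD_{j,u}\Big)-\E\exp(-\tfrac12\theta^2W_j)\to0 .
\end{equation}

\begin{Prop}\label{prop:MD}
Let $\xi^j$, $j\ge1$, be fields of martingale differences with variance $\sigma^2$, such that $\{\xi^j_0\}$ is 2-uniformly integrable. Suppose $\Phi_{r(j)}(\xi^j)\to\varphi(\theta)$ for every $\theta$ and every sequence $r(j)\to\infty$. Then the following hold for every such sequence.
\begin{itemize}
\item[\rm(i)] $\E\exp(\ii\theta\Gamma^\emptyset_{r(j)}(\xi^j))\to\varphi(\theta)$. Also, $\varphi(\theta)=\E e^{-\theta^2\eta^2/2}$ for some $\eta\ge0$ with $\E\eta^2=\sigma^2$.
\item[\rm(ii)] Suppose $\eta=\sigma$. Let $w^j$ be uniformly bounded weights on $\{0\preceq u\preceq r(j)-\one\}$ whose mean square tends to $c^2$. Suppose $w^j$ is constant on each cell of a rectangular grid, and that the shortest side of a cell tends to infinity. Then $\Gamma^\emptyset_{r(j)}(w^j\xi^j)\weakto\calN(0,c^2\sigma^2)$.
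\end{itemize}
\end{Prop}

\begin{proof}
We suppress the index $j$. The variables $U^uZ$ in \eqref{eq:section} are martingale differences for the filtration generated by all the multipliers and by $\{\xi_v:v_i\le u\}$. The sections $Z$ form a 2-uniformly integrable family. Indeed, they arise from $\xi$ by $d-1$ normalized martingale summations, some of them preceded by multiplication by independent normal variables. In particular $\E\max_{u<r_i}(U^uZ)^2/r_i\to0$. The same statements hold with bounded weights.

(i) The conditional variances $M_{r_i}Z^2$ in \eqref{eq:PhiPsi} are uniformly integrable with mean $\sigma^2$. Any subsequential limit in law can serve as $\eta^2$.

We prove by descending induction on $A$ that $\E e^{\ii\theta\Gamma^A_r(\xi)}\to\varphi(\theta)$ for all $\theta$ and all sequences $r\to\infty$. Suppose this holds for $A$, and let $i\in A$. Put $m=\lfloor r_i^{1/2}\rfloor$, $q=\lfloor r_i/m\rfloor$, and
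\[
W_v=U^{vm}M_mZ^2,\qquad W=M_{qm}Z^2=\frac1q\sum_{v<q}W_v .
\]
Apply the induction hypothesis with $\theta^2=2$, and with $r_i$ replaced first by $m$ and then by $qm$. This shows that
\[
\frac1q\sum_{v<q}\E\big[e^{-W_v}-e^{-W}+e^{-W}(W_v-W)\big]=\E e^{-W_0}-\E e^{-W}\to0 .
\]
Each bracket is at least $\frac12(W_v-W)^2e^{-\max(W_v,W)}\ge0$. By Markov's inequality, we can choose $v=o(q)$ such that the $v$-th expectation tends to zero. Since $W_v$ and $W$ are tight, $W_v-W\to0$ in probability. Also $\|W-M_{r_i}Z^2\|_1\to0$.

Discard the first $(v+1)m=o(r_i)$ terms of the second sum in \eqref{eq:section}. This changes the sum by $o(1)$ in $L^2$, and the sum of squares by $o(1)$ in $L^1$. The variable $W_v$ is measurable with respect to the initial $\sigma$-field of the remaining martingale. Hence \eqref{eq:McL} gives
\[
\E e^{\ii\theta\Gamma^{A\setminus\{i\}}_r(\xi)}=\E\exp(-\tfrac12\theta^2M_{r_i}Z^2)+o(1)=\E e^{\ii\theta\Gamma^A_r(\xi)}+o(1),
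\]
which completes the induction.

(ii) If $c=0$, the claim follows from orthogonality. Otherwise we may assume that $w$ has mean square $1$. Cut the box into the slabs of the grid that are orthogonal to $e_1$. The conditional variance of $\Gamma_r(w\xi)$ in direction $1$ is a convex combination of the conditional variances for the nonzero restrictions of $w$ to these slabs, each normalized to mean square $1$. By convexity, $\E e^{\ii\theta\Gamma_r(w\xi)}$ is at most the largest of the corresponding characteristic functions. Repeating this in directions $2,\dots,d$, we arrive at single cells. Together with Jensen's inequality, this gives
\[
e^{-\theta^2\sigma^2/2}\le\E e^{\ii\theta\Gamma_r(w\xi)}\le\max_s\Phi_s(\xi)\to e^{-\theta^2\sigma^2/2},
\]
where $s$ ranges over the shapes of the cells. So $\Gamma_r(w\xi)\weakto\calN(0,\sigma^2)$.

Suppose now that $\Gamma^A_r(w\xi)\weakto\calN(0,\sigma^2)$ and $i\in A$. The Laplace transform of the conditional variance in direction $i$ converges to that of the constant $\sigma^2$. This variance therefore tends to $\sigma^2$ in probability, and \eqref{eq:McL} gives $\Gamma^{A\setminus\{i\}}_r(w\xi)\weakto\calN(0,\sigma^2)$. After $d$ such steps, $A$ is empty.
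\end{proof}

Next we pass from the shapes on a path to general rectangles.

\begin{Prop}\label{prop:rect}
Consider a complete summable path with $\max_i\rho_i(b(t))\to0$. Let $n=n(l)\to\infty$ be a sequence with the following two properties.
\begin{itemize}
\item[\rm(a)] For each $j$, there are $t(l)\to\infty$ and $C_j<\infty$ such that $j\le n_i/b_i(t(l))\le C_j$ for all $i$ and all large $l$.
\item[\rm(b)] $\displaystyle\lim_{q\to\infty}\limsup_{l\to\infty}|n|^{-1/2}\max\{\|S_m\|_2:m\preceq n,\ m_i\le n_i/q\text{ for some }i\}=0$.
\end{itemize}
Then $\|X_n\|_2\to\sigma$ and $\E e^{\ii\theta X_n}\to\varphi(\theta)=\E e^{-\theta^2\eta^2/2}$, where $\E\eta^2=\sigma^2$. If $\eta=\sigma$, the finite-dimensional distributions of $B_n/|n|^{1/2}$ converge to those of $\sigma\B$.
\end{Prop}

\begin{proof}
Let $\xi$ be a subsequential limit in law of the fields $\{U_{b(t)u}X_t\}_{u\in\Z^d}$. By Proposition~\ref{prop:path}, all such limits have variance $\sigma^2$, and together they are 2-uniformly integrable. Since $\rho_i(b(t))\to0$, the field $\xi$ is also the limit of $\{U_{b(t)u}P^i_{b_i(t)}X_t\}_u$. These fields are martingale differences in direction $i$, and the property passes to the limit by uniform integrability. So $\xi$ is a field of martingale differences. By \eqref{eq:unif}, every sequence of such limits satisfies the hypotheses of Proposition~\ref{prop:MD}.

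Take a subsequence along which $\|X_n\|_2$ and $\E e^{\ii\theta X_n}$ converge. For fixed $j$, let $b=b(t(l))$ be given by (a). Along a further subsequence, $(\lfloor n_i/b_i\rfloor)_i$ equals a constant vector $r(j)\succeq j\one$, and the fields above converge to some $\xi^j$. Then $X_{br(j)}\weakto\Gamma^\emptyset_{r(j)}(\xi^j)$ and $\|X_{br(j)}\|_2\to\sigma$. The difference $S_n-S_{br(j)}$ is a sum over at most $d$ rectangles, each having some side $m_i\le n_i/j$. By (b), $\limsup_l\|X_n-X_{br(j)}\|_2\to0$ as $j\to\infty$. Proposition~\ref{prop:MD}(i) now identifies the two limits.

A linear combination of values of $B_n$ is a weighted sum of the $U_kf$, with weights given by a step function $w$ on a fixed grid in $[0,1]^d$. Round the rescaled grid to multiples of $b$. By (b), the normalized error again tends to zero as $l\to\infty$ and then $j\to\infty$. For fixed $j$, the rounded weights take finitely many forms, so they are constant along a subsequence. Proposition~\ref{prop:MD}(ii) gives the limit $\calN(0,\sigma^2\int w^2)$, as required.
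\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $\delta_N$ is nondecreasing, \eqref{eq:cond} gives $\delta_N=o(N^{d/2})$ and $\sum_kK^{-kd/2}\delta_{K^k}<\infty$. Consider the \emph{cyclic path}, which starts at $\one$ and uses the directions $1,\dots,d,1,\dots,d,\dots$. For $dk\le t<d(k+1)$, we have $\rho_i(b(t))\le K^{-kd/2}\delta_{K^{k+1}}$. Hence
\begin{equation}\label{eq:cyclic}
\sum_t\max_i\rho_i(b(t))<\infty .
\end{equation}
This path contains all cubes of side $K^k$, so (a) holds when $\max_in_i/\min_in_i$ is bounded.

To check (b), let $v_N=\max_{m\preceq N\one}\|S_m\|_2$. Suppose $m\preceq N\one$ and $m_i\le N/q$. The sum of $q$ consecutive translates of $S_m$ in direction $i$ has norm at most $v_N$, and at least $q^{1/2}\|P^i_{m_i}S_m\|_2-q\delta_N$. Therefore
\begin{equation}\label{eq:thin}
\|S_m\|_2\le q^{-1/2}v_N+2q^{1/2}\delta_N .
\end{equation}
For $N\ge q$, let $h$ be the largest power of $K$ not exceeding $N/q$. A rectangle with sides at most $N$ splits into at most $(Kq)^d$ cubes of side $h$ and at most $d$ rectangles having a side shorter than $h$. Thus
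\[
v_N\le(Kq)^dN^{d/2}\sup_t\|X_t\|_2+dq^{-1/2}v_N+2dq^{1/2}\delta_N .
\]
Taking $q=4d^2$ gives $v_N=O(N^{d/2})$. Now \eqref{eq:thin}, with $N=\max_in_i$, implies (b). Proposition~\ref{prop:rect} and the next lemma complete the proof.
\end{proof}

\begin{Lem}\label{lem:erg}
If \eqref{eq:cond} holds and some $T_{e_i}$ is ergodic, then $\varphi(\theta)=e^{-\theta^2\sigma^2/2}$ for the cyclic path.
\end{Lem}

The proof is given in Section~\ref{sec:aux}.

\section{An Invariance Principle}\label{sec:IP}

We begin with a standard criterion for tightness.

\begin{Lem}\label{lem:tight}
If $\{|n|^{-1/2}\max_{k\preceq n}|S_k|\}_{n\in\N^d}$ is 2-uniformly integrable, then $B_n/|n|^{1/2}$ is tight along every sequence $n\to\infty$.
\end{Lem}

\begin{proof}
Let $n_i\ge q$, and let $n'$ be $n$ with $n_i$ replaced by $\lceil n_i/q\rceil$. Then $|n'|\le2|n|/q$. The oscillation of $B_n$ over distance $1/q$ in direction $i$ is at most three times the largest of $q$ translates of $\max_{k\preceq n'}|S_k|$. It exceeds $\varepsilon|n|^{1/2}$ with probability at most
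\[
q\,\PP\Big(\max_{k\preceq n'}S_k^2/|n'|>\varepsilon^2q/18\Big).
\]This tends to zero as $q\to\infty$, uniformly in $n$.
\end{proof}

Call a shape \emph{$K$-adic} if its coordinates are powers of $K$. Expanding each $n_i$ in base $K$ shows that
\begin{equation}\label{eq:digits}
X_n=\sum_{K\text{-adic }b\preceq n}(|b|/|n|)^{1/2}\,\big(\text{a sum of at most }K^d\text{ translates of }X_b\big).
\end{equation}
The sum of the coefficients here is bounded uniformly in $n$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Suppose $m=m_1+\dots+m_s$ and $k_i=m$. Then $R^i_k$ is the image under $I-P^i_m$ of the sum of the corresponding translated remainders for the lengths $m_1,\dots,m_s$. Hence $\gamma_i(m)\le3\sum_j\gamma_i(m_j)$. In particular, for $l\ge1$,
\begin{equation}\label{eq:gsub}
\gamma_i(2^l)\le12\cdot2^{-l}\sum_{m<2^l}\gamma_i(m),\qquad
\max_{m<2^{l}}\gamma_i(m)\le3\sum_{j<l}\gamma_i(2^j).
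\end{equation}
The first inequality and \eqref{eq:cond2} give
\begin{equation}\label{eq:gdy}
\sum_{l\ge0}2^{-l/2}\gamma_i(2^l)<\infty .
\end{equation}
The second then gives \eqref{eq:cond}, because $\delta_N\le N^{(d-1)/2}\max_i\max_{m\le N}\gamma_i(m)$.

We first treat the finite-dimensional distributions. Since $\rho_i(b)\le b_i^{-1/2}\gamma_i(b_i)$, every path starting at $\one$ is summable. Any two $K$-adic shapes can be joined by paths to their coordinatewise maximum. By \eqref{eq:step2} and \eqref{eq:gdy}, the limits $\sigma$ and $\varphi$ are therefore the same for all complete paths starting at $\one$.

Every sequence of $K$-adic shapes has a nondecreasing subsequence, and that subsequence lies on a path. By Proposition~\ref{prop:path}, the $X_b$ with $K$-adic $b$ are 2-uniformly integrable. By \eqref{eq:digits}, so is $\{X_n\}_{n\in\N^d}$. In particular, condition (b) of Proposition~\ref{prop:rect} always holds.

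Given $n(l)\to\infty$, let $\beta(l)$ be the largest $K$-adic shape with $\beta(l)\preceq n(l)$. After passing to a subsequence, we may assume $K^{-l}\beta(l)\succeq\beta(l-1)$. Then the shapes $K^{-j}\beta(l)$, $0\le j\le l$, all lie on one complete path, and (a) holds for this path. So the conclusions of Theorem~\ref{thm:1} hold without restriction on $n\to\infty$.

It remains to verify the hypothesis of Lemma~\ref{lem:tight}. We use a vector form of the dyadic maximal argument of \cite{MP13}. Put
\[
S^{*j}_n=\max\{|S_k|:k\preceq n,\ k_i=n_i\text{ for all }i>j\}.
\]
We show by induction on $j$ that $\{S^{*j}_n/|n|^{1/2}\}_n$ is 2-uniformly integrable. The case $j=0$ was proved above. In the step from $j-1$ to $j$, we may assume by monotonicity that $N=n_j$ is a power of $2$. Write $\E_m=\E^j_m$.

For an integer interval $J=(u,v]$, let $S_J$ be the vector, indexed by $k_1\le n_1,\dots,k_{j-1}\le n_{j-1}$, of the sums of the field over
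\[
\prod_{i<j}[1,k_i]\times J\times\prod_{i>j}[1,n_i].
\]
Let $\|\cdot\|$ be the maximum norm on such vectors. Put
\[
R_J=S_J-(\E_v-\E_u)S_J,\qquad R_J^*=\|R_J\|+\sup_m\E_m\|R_J\| .
\]
By Doob's inequality, $\|R_J^*\|_2\le3(|n|/N)^{1/2}\gamma_j(v-u)$.

Fix $h$, and let $m\le N$ be a multiple of $2^h$. Each of $(0,m]$ and $(m,N]$ is a union of dyadic intervals of distinct lengths, all at least $2^h$. Summing over these intervals,
\[
S_{(0,m]}=\E_mS_{(0,N]}+\sum_{J\subset(0,m]}(R_J-\E_mR_J)-\sum_{J\subset(m,N]}\E_mR_J .
\]
It follows that
\begin{equation}\label{eq:maxdec}
S^{*j}_n\le\sup_m\E_mS^{*(j-1)}_n+2^h\max_{u\le N}\|S_{\{u\}}\|+2\sum_{l\ge h}\max_{|J|=2^l}R_J^*,
\end{equation}
where $J$ ranges over dyadic subintervals of $(0,N]$. If $N<2^h$, the middle term alone is an upper bound.

Divide \eqref{eq:maxdec} by $|n|^{1/2}$. The first term is 2-uniformly integrable by the induction hypothesis. So is the second, since its square is at most $4^h$ times the average of the variables $\|S_{\{u\}}\|^2/(|n|/N)$. There are $N2^{-l}$ intervals of length $2^l$, so the third term has $L^2$ norm at most $6\sum_{l\ge h}2^{-l/2}\gamma_j(2^l)$. By \eqref{eq:gdy}, this is arbitrarily small for large $h$. The induction is complete.
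\end{proof}

\begin{Rem}\label{rem:comm}
Let $d=2$, let $\{\F_{k,l}\}$ be a stationary commuting filtration, and let $f$ be $\F_{0,0}$-measurable. Take $\HH^1_u=\F_{u,\infty}$ and $\HH^2_u=\F_{\infty,u}$. Then $R^1_{(m,l)}$ is the $l$-th partial sum, in direction $2$, of $\E^1_0\sum_{u=1}^mU_{ue_1}f$. By commutation, this variable is $\F_{0,0}$-measurable. The maximal inequality of \cite{PU05} gives
\[
\gamma_1(m)\le C\sum_{l\ge1}l^{-3/2}\|\E(S_{m,l}\mid\F_{1,1})\|_2,
\]
and similarly for $\gamma_2$. So \eqref{eq:WW} implies \eqref{eq:cond2}. For $d>2$, one uses the multiparameter maximal inequality of \cite{Gi18} in the same way.
\end{Rem}

\section{Mixingales}\label{sec:mix}

The coefficients $\mu_p$ give no useful control of $\gamma_i(m)$, because the supremum there includes arbitrarily wide slabs. They do control $R^i_n$ when $n_i$ is comparable with the longest side, and this is enough for our method. In this section $C$ may depend on $f,d,p$ and $\kappa$.

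\begin{Prop}\label{prop:mix}
Let $2\le p\le4$, $f\in L^p$ and $\beta_j=2^{jd/2}\mu_p(2^j)$. Suppose $\sum_j\beta_j^\kappa<\infty$ for some $\kappa\in(0,1]$ with $\kappa(d-1)<1$. Then $\sup_{n\in\N^d}\|X_n\|_p<\infty$, and \eqref{eq:cond} holds.
\end{Prop}

\begin{proof}
Put $z_N=\max_{n\preceq N\one}\|X_n\|_p$. Fix $n\preceq N\one$ and a direction $i$, and let $\nu=N|n|/n_i\le N^d$. The sites $\one\preceq k\preceq n$ with $2^j\le\min(k_i,n_i-k_i)<2^{j+1}$ form at most two slabs. Each has volume at most $x\nu$, where $x=2^j/N$.

The operator $I-P^i_{n_i}$ has norm at most $3$ on $L^p$. Also, $\|(I-P^i_{n_i})U_kf\|_p\le2\mu_p(2^j)$ for every site $k$ in such a slab. So the contribution of the slab to $R^i_n$ has $L^p$ norm at most
\begin{align*}
\min\{3z_N(x\nu)^{1/2},\,2x\nu\mu_p(2^j)\}
&\le3\nu^{1/2}\min\{z_Nx^{1/2},\,\beta_jx^{1-d/2}\}\\
&\le3\nu^{1/2}z_N^{1-\kappa}\beta_j^\kappa x^\tau,
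\end{align*}
where $\tau=(1-\kappa(d-1))/2>0$. The remaining layer $k_i=n_i$ satisfies the same bound, with $x=1/N$ and with $\|f\|_p$ in place of $\beta_j$. Therefore
\begin{equation}\label{eq:mix}
\|R^i_n\|_p\le C\Big(\frac{N|n|}{n_i}\Big)^{1/2}z_N^{1-\kappa}\varepsilon_N,\qquad
\varepsilon_N=N^{-\tau}+\sum_{2^j\le N}\Big(\frac{2^j}N\Big)^\tau\beta_j^\kappa .
\end{equation}
Note that $\sum_k\varepsilon_{2^k}<\infty$.

Let $b\preceq N\one$ be $K$-adic. Join $\one$ to $b$ by the following path: in round $k=1,2,\dots$, multiply by $K$ each side that has not yet reached its final value. During round $k$, all sides are at most $K^k\le N$, and the side about to be multiplied equals $K^{k-1}$. By \eqref{eq:mix}, each step of this round has $\rho_{i,p}\le Cz_N^{1-\kappa}\varepsilon_{K^k}$. Now \eqref{eq:moment} and \eqref{eq:digits} give
\[
z_N\le C(1+z_N^{1-\kappa}).
\]
Hence $z_N$ is bounded. Then \eqref{eq:mix} gives $\delta_N\le CN^{d/2}\varepsilon_N$, which implies \eqref{eq:cond}.
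\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
For (i), apply Proposition~\ref{prop:mix} with $p=2$ and $1/s<\kappa<1/\max(1,d-1)$.

For (ii), we have $\mu_q(m)\le3\|f\|_q$. By H\"older's inequality, there are $p\in(2,\min(q,4))$ and $a'>d/2$ such that $\mu_p(m)=O(m^{-a'})$. Proposition~\ref{prop:mix} gives $\|S_b\|_p\le C|b|^{1/2}$ for all $b$. By binary expansion, a rectangle with corners $\one$ and $k\preceq n$ is a union of dyadic blocks, at most one of each shape $b$. There are at most $|n|/|b|$ possible blocks of shape $b$. Since $p>2$,
\[
\Big\|\max_{k\preceq n}|S_k|\Big\|_p\le C\sum_{\text{dyadic }b\preceq n}(|n|/|b|)^{1/p}|b|^{1/2}\le C|n|^{1/2}.
\]
The result follows from Lemma~\ref{lem:tight} and Theorem~\ref{thm:1}.
\end{proof}

\section{Sharpness of the Conditions}\label{sec:ex}

The first example shows that no weaker restriction on the size of $\delta_N$ can replace \eqref{eq:cond}.

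\begin{Example}\label{ex:PU}
Let $a_N\downarrow0$. By \citet[Theorem 1.2]{PU05}, there is a centered, square integrable, adapted stationary sequence $\{\xi_u\}$ such that $\sum_Na_NN^{-3/2}V_N<\infty$, where $V_N=\|\E(\xi_1+\dots+\xi_N\mid\F_0)\|_2$, while $(\xi_1+\dots+\xi_N)/\sqrt N$ is not tight.

For $d\ge2$, place independent copies of this sequence on the lines parallel to $e_1$, and multiply each copy by an independent random sign. Let $\HH^1_u$ be generated by the signs and by the pasts of all copies up to time $u$. For $i\ge2$, let $\HH^i_u$ be generated by the lines with $k_i\le u$. Then $T_{e_2}$ is ergodic, $R^i_n=0$ for $i\ge2$, and $\delta_N=N^{(d-1)/2}\max_{m\le N}V_m$. The sequence $V_m$ is subadditive, so it satisfies \eqref{eq:gsub}. As $a_N$ is nonincreasing, this yields
\[
\sum_Na_N\frac{\delta_N}{N^{1+d/2}}<\infty .
\]
On the other hand, there is $c>0$ such that, for every $M$ and along a subsequence of $N$, a fraction at least $c$ of the $N^{d-1}$ line sums exceed $M\sqrt N$ in absolute value, with probability tending to one. The Paley--Zygmund inequality, applied to the signs, shows that $S_{N\one}/N^{d/2}$ is not tight.
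\end{Example}

The next example concerns the rate in Theorem~\ref{thm:3}.

\begin{Example}\label{ex:linear}
Let $\{\epsilon_k\}$ be i.i.d.\ standard normal, let $\HH^i_u=\sigma(\epsilon_k:k_i\le u)$, and put
\[
f=\sum_{k\succeq0}a_k\epsilon_{-k},\qquad a_k=\frac1{(1+\|k\|_\infty)^d\log(2+\|k\|_\infty)} .
\]
Then $\mu_2(m)^2=\sum_{k_1\ge m}a_k^2=O(m^{-d}(\log m)^{-2})$. The covariances are positive, and their sum is $(\sum_ka_k)^2=\infty$. So the normal variables $S_{N\one}/N^{d/2}$ are not tight. Thus the exponent $d/2$ is optimal for every $d$, and the condition $s>1$ is optimal for $d\le2$. We do not know the best logarithmic exponent for $d\ge3$.
\end{Example}

The last example separates Theorems~\ref{thm:1} and~\ref{thm:2}.

\begin{Example}\label{ex:tight}
Let $d=2$. Let $\{\epsilon_k\}$ be i.i.d., equal to $j$ with probability $4^{-j}$ for $j\ge4$, and equal to $0$ otherwise. Put
\[
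h=\sum_{j\ge4}\#\{0\le v<2^j:\epsilon_{(0,-v)}=j\},\qquad f=h-U_{-e_1}h .
\]
Then $\E h=1/8$, and $S_{(u,N)}=H_{u,N}-H_{0,N}$ with $H_{u,N}=\sum_{v=1}^NU_{(u,v)}h$. The $j$-th term of $H_{u,N}$ has variance at most $4^{-j}(N+2^j)\min(N,2^j)^2$. Summing the square roots gives $\|H_{u,N}-N/8\|_2=O(N^{1/2}\log N)$. Hence $\delta_N=O(N^{1/2}\log N)$, and \eqref{eq:cond} holds with $\sigma=0$.

Now let $N=2^{j+1}$. With probability at least $1-e^{-2}$, some site $(u,v)\in[1,N]\times[1,N/2]$ has $\epsilon_{(u,v)}=j$, and then $H_{u,N}\ge N/2$. Since $H_{0,N}/N\to1/8$ in probability, $B_{N\one}/N$ does not tend to zero in $C[0,1]^2$. So the invariance principle fails. By Theorem~\ref{thm:2} and Remark~\ref{rem:comm}, Condition~\eqref{eq:WW} fails for every commuting filtration to which this field is adapted. Thus \eqref{eq:cond} is strictly weaker than \eqref{eq:WW}, even on a product space.
\end{Example}

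\section{A Moment Inequality}\label{sec:moment}

We prove Proposition~\ref{prop:key}. Applying Burkholder's inequality directly would lose a constant factor at every step. Instead, we follow the whole function $r\mapsto\Psi_r$. The loss then affects only a term that decays in $r_i$, and the summation of $K$ blocks compensates for it.

The first lemma describes the effect of conditioning on ergodic averages. Its proof uses the doubling identity for variances, as in \cite{PU05}. What matters is that the constant $a$ does not change.

\begin{Lem}\label{lem:opt}
Let $U$ be induced by an invertible measure-preserving map, and let $\E_u$ be the conditional expectations of a filtration, with $U\E_u=\E_{u+1}U$. Let $F\in L^2$ and $a,\lambda\ge0$. Suppose that
\[
\|M_\ell F\|_2^2\le a(1+\lambda\ell^{-1/4}),\qquad\ell=1,2,4,\dots
\]
Then, for every $v$, the variable $F'=\E_vF$ satisfies
\[
\|M_\ell F'\|_2^2\le a(1+3\lambda\ell^{-1/4}),\qquad\ell=1,2,4,\dots
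\]
\end{Lem}

\begin{proof}
We may relabel the filtration so that $v=0$. Then $\E_\ell M_\ell F'=M_\ell F'$ and $\E_\ell U^\ell M_\ell F'=\E_\ell U^\ell M_\ell F$. Therefore
\begin{align*}
\|M_{2\ell}F'\|_2^2
&=\tfrac12\|M_\ell F'\|_2^2+\tfrac12\langle M_\ell F',U^\ell M_\ell F\rangle\\
&\le\tfrac34\|M_\ell F'\|_2^2+\tfrac14\|M_\ell F\|_2^2 .
\end{align*}
The claim holds for $\ell=1$. It follows for all dyadic $\ell$ by induction, since $\frac34+\frac14=1$ and $\frac94+\frac14\le3\cdot2^{-1/4}$.
\end{proof}

\begin{Lem}\label{lem:onestep}
There are absolute constants $C_0$ and $K$, with $K$ a power of $2$, such that the following holds. Suppose $Y\in L^4$ has shape $b$ and
\begin{equation}\label{eq:profile}
\Psi_r(Y)\le a\prod_{j=1}^d(1+\lambda_jr_j^{-1/4})\qquad\text{for all dyadic }r .
\end{equation}
Then $L_{b,i}Y$ satisfies \eqref{eq:profile} with $\lambda_i$ replaced by $C_0+\lambda_i/2$, and with $a$ and the other $\lambda_j$ unchanged.
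\end{Lem}

\begin{proof}
Fix dyadic $r_j$ for $j\ne i$, and let $Z$ be the section of $Y$ in direction $i$. Write $U=U_{b_ie_i}$, $\E_u=\E^i_{ub_i}$, $F=Z^2$, $\lambda=\lambda_i$ and
\[
a'=\frac a3\prod_{j\ne i}(1+\lambda_jr_j^{-1/4}).
\]
By \eqref{eq:PhiPsi}, $\|M_\ell F\|_2^2\le a'(1+\lambda\ell^{-1/4})$ for dyadic $\ell$. Lemma~\ref{lem:opt} gives, for $v=0,1$ and dyadic $\ell$,
\begin{equation}\label{eq:m1}
\|M_{K\ell}\E_vF\|_2^2\le a'\big(1+3\lambda(K\ell)^{-1/4}\big)\le a'(1+3\lambda K^{-1/4})=:c^2 .
\end{equation}

The operators $\E_u$ commute with the shifts in the directions $j\ne i$, and with multiplication by the Gaussian variables. So the section of $L_{b,i}Y$ is
\[
Z'=K^{-1/2}\sum_{u<K}U^uD,\qquad D=\E_1Z-\E_0Z .
\]
By the conditional Jensen inequality,
\begin{equation}\label{eq:m2}
0\le\E_0D^2\le\E_0F,\qquad D^2\le2\E_1F+2\E_0F .
\end{equation}
Burkholder's inequality, \eqref{eq:m1} and \eqref{eq:m2} give $\|Z'\|_4^2\le C\|M_KD^2\|_2\le4Cc$, where $C$ is absolute. Consequently
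\[
Q=(Z')^2-M_K\E_0D^2
\]
satisfies $\|Q\|_2\le C_1c$ with $C_1=4C+1$. Note that $C_1$ does not depend on $K$.

Since the $U^uD$ are martingale differences, $\E_KQ=Q$ and $\E_0Q=0$. The variables $U^{Ks}Q$, $s\ge0$, are therefore orthogonal. By \eqref{eq:m2},
\[
\Big\|\frac1\ell\sum_{s<\ell}U^{Ks}(Z')^2\Big\|_2\le\|M_{K\ell}\E_0F\|_2+C_1c\,\ell^{-1/2}.
\]
For $r_i=\ell$, the square of the left side is $\frac13\Psi_r(L_{b,i}Y)$. Put $C_0=2C_1+C_1^2$. Squaring and using \eqref{eq:m1}, we get
\begin{align*}
\tfrac13\Psi_r(L_{b,i}Y)
&\le a'\big(1+3\lambda(K\ell)^{-1/4}\big)+C_0c^2\ell^{-1/2}\\
&\le a'\Big(1+\big[C_0+3(C_0+1)K^{-1/4}\lambda\big]\ell^{-1/4}\Big).
\end{align*}
It remains to choose $K$ so that $3(C_0+1)K^{-1/4}\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
(i) Let $Y_0\in L^4$. By \eqref{eq:sub}, $Y_0$ satisfies \eqref{eq:profile} with $a=3^d\|Y_0\|_4^4$ and all $\lambda_j=0$. By Lemma~\ref{lem:onestep}, every $Y_t$ satisfies it with the same $a$ and all $\lambda_j\le2C_0$. Taking $r=\one$ gives
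\[
\|Y_t\|_4^4\le(1+2C_0)^d\|Y_0\|_4^4 .
\]
The linear map $Y_0\mapsto Y_t$ is also a contraction of $L^2$. The Riesz--Thorin theorem gives the result for $2\le p\le4$.

(ii) Fix $s$ and $a>\Psi_\infty(Y_s)$. By Lemma~\ref{lem:sub}, $\Psi_r(Y_s)$ is bounded in $r$, and it is at most $a$ when $\min_jr_j$ is large. Hence $Y_s$ satisfies \eqref{eq:profile} for some finite $\lambda_1,\dots,\lambda_d$. Along a complete path, the map $\lambda\mapsto C_0+\lambda/2$ is applied to each of these numbers infinitely often, so they all tend to $2C_0$. Since $s$ and $a$ were arbitrary,
\[
\limsup_{t\to\infty}\Psi_r(Y_t)\le\psi\prod_{j=1}^d(1+2C_0r_j^{-1/4}),\qquad\psi=\inf_s\Psi_\infty(Y_s).
\]
As $\Psi_\infty(Y_t)\ge\psi$ for every $t$, the claim follows.
\end{proof}

\section{Auxiliary Proofs}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Fix $r_j$ for $j\ne i$, and use the notation $U,\E_u,D,Z'$ of the proof of Lemma~\ref{lem:onestep}. Thus $D$ and $Z'$ are the sections of $P^i_{b_i}Y$ and $L_{b,i}Y$. The integrable variable $Q'=(Z')^2-M_KD^2$ satisfies $Q'=(\E_K-\E_0)Q'$. It is therefore an $L^1$ limit of variables $(\E_K-\E_0)G$ with $G$ bounded, whose translates by powers of $U^K$ are orthogonal. Hence
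\[
\frac1\ell\sum_{s<\ell}U^{Ks}(Z')^2-M_{K\ell}D^2=\frac1\ell\sum_{s<\ell}U^{Ks}Q'\to0\quad\text{in }L^1 .
\]
By \eqref{eq:PhiPsi}, the value of $\Phi_r(L_{b,i}Y)$ at $r_i=\ell$ and the value of $\Phi_r(P^i_{b_i}Y)$ at $r_i=K\ell$ differ by $o(1)$ as $\ell\to\infty$. Now let the other $r_j$ tend to infinity and use Lemma~\ref{lem:sub}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:erg}]
To fix notation, let $T_{e_1}$ be ergodic. Its powers need not be ergodic, which requires some care. Let $\J_m$ be the invariant $\sigma$-field of $T_{e_1}^m$, and let $\J=\bigvee_m\J_{m!}$. Each nonnull set in $\J_m$ has probability at least $1/m$, so $\J_m$ is finite modulo null sets. Every $T_k$ permutes its atoms. In particular, $\E(\,\cdot\mid\J)$ commutes with all $U_k$.

We claim that, along the cyclic path,
\begin{equation}\label{eq:claim}
\E(X_t\,U_{b(t)u}X_t\mid\J)\to\begin{cases}\sigma^2,&u=0,\\0,&u\ne0,\end{cases}\qquad\text{in }L^1 .
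\end{equation}
Let $h$ be $\J_m$-measurable. It is periodic under $T_{e_i}$, so the square summable sequence $\|(\E^i_{v+1}-\E^i_v)h\|_2$ is periodic in $v$, and hence zero. Thus $\E^i_vh$ does not depend on $v$. It follows that $\E(hDD')=0$ whenever $D$ and $D'$ are square integrable martingale increments for $\{\HH^i_v\}_v$ over disjoint finite intervals. So $\E(DD'\mid\J)=0$. Replacing $X_t$ by $P^i_{b_i(t)}X_t$ in both factors, we find that
\begin{equation}\label{eq:cross}
\|\E(X_t\,U_{b(t)u}X_t\mid\J)\|_1\le2\|X_t\|_2\,\rho_i(b(t))\qquad\text{if }u_i\ne0 .
\end{equation}
This proves \eqref{eq:claim} for $u\ne0$.

Let $V_t=\E(X_t^2\mid\J)$. Expand $X_{t+1}^2$ and use \eqref{eq:cross} and \eqref{eq:cyclic}. For all $t\ge k$, this shows that $V_t$ lies within $L^1$ distance $\varepsilon_k$ of an average of translates of $V_k$, where $\varepsilon_k\to0$. With $\bar M_s=s^{-1}\sum_{v<s}U_{ve_1}$, we obtain
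\[
\|V_t-\E V_k\|_1\le\|V_t-\bar M_sV_t\|_1+\varepsilon_k+\|\bar M_sV_k-\E V_k\|_1 .
\]
The variable $U_{e_1}S_{b(t)}-S_{b(t)}$ is a difference of sums over two slabs of thickness one. So \eqref{eq:thin} gives $\|U_{e_1}X_t-X_t\|_2\to0$, and the first term on the right tends to zero as $t\to\infty$. The last term tends to zero as $s\to\infty$, by ergodicity. Since $\E V_k\to\sigma^2$, \eqref{eq:claim} follows.

Fix $r_2,\dots,r_d$, and let $Z_t$ be the section of $X_t$ in direction $1$. Let $r_1\to\infty$ in the inequality $\Phi_\infty\le\Phi_r$. By the ergodic theorem,
\[
\Phi_\infty(X_t)\le\E\exp\big(-\tfrac12\theta^2\,\E(Z_t^2\mid\J_{b_1(t)})\big),
\]
where the multipliers are frozen in the conditional expectation. By \eqref{eq:claim}, letting $t\to\infty$ gives
\[
\varphi(\theta)\le\E\exp\Big(-\tfrac12\theta^2\sigma^2\prod_{i=2}^d\frac1{r_i}\sum_{u<r_i}(g^i_u)^2\Big).
\]
As $r_2,\dots,r_d\to\infty$, the right side tends to $e^{-\theta^2\sigma^2/2}$. The reverse inequality follows from \eqref{eq:PhiPsi} and Jensen's inequality.
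\end{proof}

\end{document}
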